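# A short proof of velocity averaging for rough heterogeneous drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erceg, Karlsen and Mitrović proved that the velocity averages of $L^p$ solutions of $\partial_t h+\operatorname{div}_x(f(x,\lambda)h)=\partial_\lambda^\kappa\gamma$ have fractional Sobolev regularity. Here $p>1$, $\gamma$ is a measure, and the non-degenerate drift $f$ may be discontinuous in $x$. We give a two-page proof. We freeze the drift and test the equation against a compactly supported bump function slid along a segment. The proof has one free parameter and gives a strictly larger regularity exponent, in closed form for every $p>1$.

## 1. Introduction

### Known results

For drifts independent of $x$, averaging lemmas go back to Agoshkov [1] and Golse, Lions, Perthame and Sentis [8]. The theory for $L^p$ solutions and singular sources is developed in [4, 11, 12].

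For smooth $x$-dependent drifts, Gérard [6] and Gérard and Golse [7] proved regularity in $L^2$ by microlocal methods. Alphonse, Guelmame and Vovelle [2] recently gave a real-variable proof for drifts that are $C^2$ in $x$ and sources in $L^p$. It iterates a $TT^*$ operator and uses a quantitative inverse function theorem. Zhu [13] treats rough drifts of the form $\lambda+b(t,x)$, assuming that the solution has some regularity in $\lambda$.

General rough drifts and measure sources are covered by the following theorem. To my knowledge, its only previous proof is the original one. Throughout, $\kappa\in\mathbb N_0^m$, $k=|\kappa|$, primes denote conjugate exponents, and $\|\gamma\|$ is the total variation of a measure $\gamma$.

**Theorem A** (Erceg, Karlsen, Mitrović [5, Theorem 3.1]). *Let $D=d+1\ge2$ and $p>1$. Let $h\in L^p_{\rm loc}(\mathbb R^D\times\mathbb R^m)$ and a Radon measure $\gamma$ satisfy*
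$$\partial_t h+\operatorname{div}_x\big(f(x,\lambda)h\big)=\partial_\lambda^\kappa\gamma .$$
*Suppose that, for some $s\in(0,1)$, $q>p'$ and $\alpha>0$, the following hold on all bounded open sets $Q\subset\mathbb R^d$ and $V\subset\mathbb R^m$.*

- *The derivatives $\partial_\lambda^\nu f$, $\nu\le\kappa$, are bounded on $Q\times V$ and continuous in $\lambda$ for a.e. $x$.*
- *$\sup_{\lambda\in V}\|f(\cdot,\lambda)\|_{W^{s,q}(Q)}<\infty$.*
- *$|\{\lambda\in V:|\xi_0+f(x,\lambda)\cdot\xi|<\delta\}|\le C\delta^\alpha$ for a.e. $x\in Q$, all unit vectors $(\xi_0,\xi)$ and all $\delta>0$.*

*Then there are $r_0\in\big(1,\min\{\frac D{D-1},\frac{D-1}{D-1-s},\frac{pq}{p+q}\}\big)$ and a positive decreasing function $\beta_0$ on $(1,r_0)$ with the following property. For $1<r<r_0$, $0<\beta<\beta_0(r)$, bounded open sets $U\Subset\Omega\subset\mathbb R^D$ and $V\subset\mathbb R^m$, and $\rho\in C^k_c(V)$,*
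$$\Big\|\int h\rho\,d\lambda\Big\|_{W^{\beta,r}(U)}\le C\big(\|h\|_{L^p(\Omega\times V)}+|\gamma|(\Omega\times V)\big),$$
*with $C$ independent of $h$ and $\gamma$.*

The exponent $\beta_0$ of [5] is the value of a max–min problem for eight functions of four parameters. For $C^1$ drifts, [5] also allows $s=1$, $q=\infty$.

### The result

We treat time as one of the space variables. Let $\Omega\subset\mathbb R^D$, $D\ge2$, and $V\subset\mathbb R^m$ be bounded open sets, and consider
$$\operatorname{div}_x\big(a(x,\lambda)h\big)=\partial_\lambda^\kappa\gamma\qquad\text{in }\mathcal D'(\Omega\times V).\tag{1}$$
To measure the oscillation of $a$ at scale $\ell$, we use the set
$$X_\ell=\{(y,z,\lambda)\in\Omega\times\Omega\times V:\ |y-z|<3\ell\}\quad\text{with the measure}\quad \ell^{-D}\,dy\,dz\,d\lambda .$$
Its total mass is bounded independently of $\ell$.

Let $\alpha,s\in(0,1]$ and $q\in[1,\infty]$. We assume that the measurable field $a:\Omega\times V\to\mathbb R^D$ satisfies the following.

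- **(A1)** For a.e. $y$, we have $|a(y,\cdot)|\le1$, and the derivatives $\partial^\nu_\lambda a(y,\cdot)$, $\nu\le\kappa$, are continuous and bounded by $M$.
- **(A2)** For a.e. $y$, we have $|\{\lambda\in V:|a(y,\lambda)\cdot\xi|<\delta\}|\le M(\delta/|\xi|)^\alpha$ for all $\xi\ne0$ and $\delta>0$.
- **(A3)** $\|a(y,\lambda)-a(z,\lambda)\|_{L^q(X_\ell)}\le M\ell^s$ for all $\ell>0$.

The bound $|a|\le1$ is only a normalization, since (1) can be multiplied by a constant.

**Theorem B.** *Assume (A1)–(A3). Let $1<p\le\infty$ and $1\le r<\frac D{D-1}$, with $\frac1p+\frac1q\le\frac1r$. Put*
$$\theta=\frac{\alpha}{\max\{2,p'\}},\qquad \beta_*=\theta\,\min\Big\{\frac{s}{1+s+\theta},\ \frac{1-D/r'}{1+k+\theta}\Big\}>0 .$$
*Let $h\in L^p(\Omega\times V)$ and a finite measure $\gamma$ solve (1), and set $N=\|h\|_p+\|\gamma\|$. Let $\rho\in C_c^k(V)$, and let $u=\int_V h\rho\,d\lambda$, extended by zero outside $\Omega$. Then, for every open $U\Subset\Omega$,*
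$$\|u(\cdot+w)-u\|_{L^r(U)}\le CN\min\{1,|w|\}^{\beta_*}\qquad(w\in\mathbb R^D),\tag{2}$$
$$\|u\|_{W^{\beta,r}(U)}\le C_\beta N\qquad(0<\beta<\beta_*).\tag{3}$$
*The constants depend only on the sets, the exponents, $\kappa$, $M$ and $\rho$.*

Section 3 shows that Theorem B contains Theorem A, and that $\beta_*(r)>\beta_0(r)$ throughout the range of [5].

### What is new

The main contribution is the proof. The proof in [5] inverts the frozen symbol in Fourier space and localizes with Gaussians. This produces five remainder terms and a localization error. They are estimated using a commutator lemma, the Marcinkiewicz multiplier theorem, a truncation of $h$ and oscillatory kernel bounds, and four parameters are then balanced.

We use instead an approximate inverse of the frozen operator whose kernel has *compact support*. The solution then needs no cutoff, so there is no cutoff to commute with a multiplier. Three terms appear. Two are bounded by Young's inequality, and the third by the Plancherel and Riesz–Thorin theorems. We use no multiplier theorem, no Besov space theory, no flow of $a$, and no earlier averaging lemma.

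Several ideas are borrowed. Freezing the drift at a point and then integrating over that point comes from [5]. Writing a solution as an average along characteristics plus a Duhamel term is familiar for homogeneous drifts [3, 9, 10]. The $L^2$ computation in Step 3 is that of [8], and its interpolation with $L^1$ is classical [4, 8, 12].

## 2. Proof of Theorem B

Write $\psi_\varepsilon=\varepsilon^{-D}\psi(\cdot/\varepsilon)$. Constants implicit in $\lesssim$ may depend on $\psi$ and on the data listed in Theorem B. They never depend on $h,\gamma,\varepsilon,\ell$ or $y$.

For a kernel $G$ and a function $g$ on $\mathbb R^D\times V$, put
$$(G\circledast g)(x)=\iint G(x-z,\lambda)\,g(z,\lambda)\,dz\,d\lambda ,$$
with a dot product if both are vectors. Define $G\circledast\mu$ for a measure $\mu$ in the same way. Since $V$ is bounded, the inequalities of Young and Minkowski give, for every $r\geq 1$,
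$$\|G\circledast g\|_r\lesssim\sup_\lambda\|G(\cdot,\lambda)\|_1\,\|g\|_r,\qquad \|G\circledast \mu\|_r\le\sup_\lambda\|G(\cdot,\lambda)\|_r\,\|\mu\| .\tag{4}$$

The theorem follows from one estimate.

**Proposition.** *Let $\psi\in C_c^\infty(B(0,1))$ have integral zero. Let $0<\varepsilon\le\ell<\frac14\operatorname{dist}(U,\Omega^c)$ and $T=\ell/\varepsilon$. Then*
$$\|\psi_\varepsilon*u\|_{L^r(U)}\lesssim\big(T^{-\theta}+T\ell^s\big)\|h\|_p+T^{k+1}\varepsilon^{1-D/r'}\|\gamma\| .\tag{5}$$

*Proof.* Let $Y=\{y:\operatorname{dist}(y,U)<\ell\}$. Fix $y\in Y$ at which (A1) and (A2) hold, and put $b(\lambda)=a(y,\lambda)$. Note that $B(y,3\ell)\Subset\Omega$. Let $h_y$ and $\gamma_y$ be the restrictions of $h$ and $\gamma$ to $B(y,3\ell)\times V$, extended by zero.

**Step 1: an identity.** Slide $\psi_\varepsilon$ in the direction $b(\lambda)$, defining
$$K(x,\lambda)=\frac{\rho(\lambda)}\ell\int_0^\ell\psi_\varepsilon\big(x-tb(\lambda)\big)\,dt,\qquad E(x,\lambda)=\rho(\lambda)\int_0^\ell\Big(1-\frac t\ell\Big)\psi_\varepsilon\big(x-tb(\lambda)\big)\,dt .$$
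Both kernels are supported in $|x|\le2\ell$. Since $b\cdot\nabla\psi_\varepsilon(x-tb)=-\frac d{dt}\psi_\varepsilon(x-tb)$, integration by parts in $t$ gives
$$\rho\,\psi_\varepsilon=K+b\cdot\nabla_xE .$$

For $x\in B(y,\ell)$, test (1) with $\Phi(z,\lambda)=E(x-z,\lambda)$. This is justified by mollifying $\Phi$, because $\Phi$ has compact support in $B(y,3\ell)\times V$ and both $\nabla_z\Phi$ and $\partial^\kappa_\lambda\Phi$ are continuous. We obtain $\nabla_xE\circledast(ah_y)=(-1)^k\,\partial_\lambda^\kappa E\circledast\gamma_y$ at $x$. Also $\psi_\varepsilon*u=(\rho\psi_\varepsilon)\circledast h_y$ at $x$. Therefore
$$\psi_\varepsilon*u=K\circledast h_y+\nabla_xE\circledast\big((b-a)h_y\big)+(-1)^k\,\partial_\lambda^\kappa E\circledast\gamma_y\qquad\text{on }B(y,\ell).\tag{6}$$

**Step 2: the kernel $E$.** By scaling, $\|\nabla^j\psi_\varepsilon\|_r\lesssim\varepsilon^{-j-D/r'}$. By the chain rule and (A1),
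$$\big|\partial_\lambda^\kappa\big[\rho\,\psi_\varepsilon(x-tb)\big]\big|\lesssim\sum_{j=0}^kt^j\,|\nabla^j\psi_\varepsilon|(x-tb).$$
Integrating over $0\le t\le\ell$ and using $T\ge1$, we get, uniformly in $\lambda$,
$$\|\nabla_xE(\cdot,\lambda)\|_1\lesssim\ell\,\|\nabla\psi_\varepsilon\|_1\lesssim T,\qquad\|\partial^\kappa_\lambda E(\cdot,\lambda)\|_r\lesssim\ell\,T^k\varepsilon^{-D/r'}=T^{k+1}\varepsilon^{1-D/r'} .\tag{7}$$

**Step 3: the kernel $K$.** Its Fourier transform in $x$ is
$$\widehat K(\xi,\lambda)=\rho(\lambda)\,\widehat\psi(\varepsilon\xi)\,\frac1\ell\int_0^\ell e^{-itb(\lambda)\cdot\xi}\,dt .$$
Since $\widehat\psi(0)=0$, we have $|\widehat\psi(\varepsilon\xi)|^2\lesssim\min\{1,|\varepsilon\xi|\}^2\le|\varepsilon\xi|^\alpha$. For $\xi\neq0$, the layer-cake formula and (A2) give
$$\begin{aligned}
\int_V|\widehat K(\xi,\lambda)|^2\,d\lambda&\lesssim|\varepsilon\xi|^\alpha\int_V\min\{1,|b\cdot\ell\xi|^{-2}\}\,d\lambda\\
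&=|\varepsilon\xi|^\alpha\int_0^1\big|\{\lambda:|b\cdot\ell\xi|<t^{-1/2}\}\big|\,dt\ \lesssim\ \frac{|\varepsilon\xi|^\alpha}{|\ell\xi|^\alpha}\int_0^1t^{-\alpha/2}\,dt\ \lesssim\ T^{-\alpha}.
\end{aligned}$$
By Plancherel in $x$ and Cauchy–Schwarz in $\lambda$, it follows that $\|K\circledast g\|_2\lesssim T^{-\alpha/2}\|g\|_2$ for every $g$. By (4), also $\|K\circledast g\|_1\lesssim\|g\|_1$. With $p_0=\min\{p,2\}$, so that $\theta=\alpha/p_0'$, the Riesz–Thorin theorem gives
$$\|K\circledast g\|_{p_0}\lesssim T^{-\theta}\|g\|_{p_0}.$$
We have $r\le p_0\le p$. Hölder's inequality on $B(y,\ell)$ and on $B(y,3\ell)\times V$ therefore yields
$$\|K\circledast h_y\|_{L^r(B(y,\ell))}\lesssim T^{-\theta}\ell^{D/r-D/p}\|h_y\|_p .\tag{8}$$

**Step 4: integration in $y$.** Inserting (4), (7) and (8) in (6), we find for a.e. $y\in Y$ that
$$\frac{\|\psi_\varepsilon*u\|_{L^r(B(y,\ell))}}{\ell^{D/r}}\lesssim T^{-\theta}\,\frac{\|h_y\|_p}{\ell^{D/p}}+T\,\frac{\|(a(y,\cdot)-a)h_y\|_r}{\ell^{D/r}}+T^{k+1}\varepsilon^{1-D/r'}\,\frac{\|\gamma_y\|}{\ell^{D/r}} .$$
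Take the norm in $L^r(Y,dy)$. By Fubini's theorem, the left side becomes at least a constant times $\|\psi_\varepsilon*u\|_{L^r(U)}$. We bound the norms of the three fractions on the right in turn.

- Since $r\le p$ and $Y\subset\Omega$, the first is $\lesssim\|h(z,\lambda)\|_{L^p(X_\ell)}\lesssim\|h\|_p$.
- The second is at most $\|(a(y,\lambda)-a(z,\lambda))\,h(z,\lambda)\|_{L^r(X_\ell)}$. By Hölder's inequality and (A3), this is $\lesssim\ell^s\|h\|_p$.
- The $r$-th power of the third is at most $\|\gamma\|^{r-1}\ell^{-D}\int_Y\|\gamma_y\|\,dy\lesssim\|\gamma\|^r$.

This proves (5). ∎

*Proof of Theorem B.* Fix an open set $U'$ with $U\Subset U'\Subset\Omega$. Let $\tau=\beta_*/\theta\in(0,1)$. For small $\varepsilon$, apply the Proposition on $U'$ with $\ell=\varepsilon^{1-\tau}$, so that $T=\varepsilon^{-\tau}$. The three powers of $\varepsilon$ in (5) have exponents
$$\theta\tau,\qquad s-(1+s)\tau,\qquad 1-D/r'-(1+k)\tau .$$
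By the definition of $\beta_*$, each is at least $\beta_*$. Thus
$$\|\psi_\varepsilon*u\|_{L^r(U')}\lesssim N\varepsilon^{\beta_*}.\tag{9}$$

Take $\eta\in C_c^\infty(B(0,1))$ with $\int\eta=1$, and put $u^\varepsilon=\eta_\varepsilon*u$. Using (9) with $\psi=\eta-\eta_{1/2}$ and with $\psi=\partial_i\eta$ gives
$$\|u^\varepsilon-u^{\varepsilon/2}\|_{L^r(U')}+\varepsilon\|\nabla u^\varepsilon\|_{L^r(U')}\lesssim N\varepsilon^{\beta_*}.$$
Since $u^\varepsilon\to u$ in $L^r$, summing over the scales $2^{-j}\varepsilon$ gives $\|u-u^\varepsilon\|_{L^r(U')}\lesssim N\varepsilon^{\beta_*}$. For small $|w|$, choose $\varepsilon=|w|$. Then
$$\|u(\cdot+w)-u\|_{L^r(U)}\le2\|u-u^\varepsilon\|_{L^r(U')}+|w|\,\|\nabla u^\varepsilon\|_{L^r(U')}\lesssim N|w|^{\beta_*}.$$
For the remaining $w$, use $\|u\|_r\lesssim N$. This proves (2). Finally, for $0<\beta<\beta_*$,
$$\|u\|^r_{W^{\beta,r}(U)}\le\|u\|_r^r+\int_{\mathbb R^D}\frac{\|u(\cdot+w)-u\|^r_{L^r(U)}}{|w|^{D+\beta r}}\,dw\lesssim N^r ,$$
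which is (3). ∎

## 3. Theorem A follows, with a larger exponent

### The hypotheses

In the setting of Theorem A, take $a=c\,(1,f)$ and replace $\gamma$ by $c\gamma$, where $c>0$ is chosen so that $|a|\le1$ on $\Omega\times V$. Then (1), (A1) and (A2) hold.

The restriction $\alpha\le1$ is automatic. Indeed, if $|b|\le1$ and $\delta\le1$, the unit vectors $\xi$ with $|b\cdot\xi|<\delta$ form a set of surface measure $\gtrsim\delta$. Integrating (A2) over the sphere gives $\delta|V|\lesssim\delta^\alpha$, which forces $\alpha\le 1$.

For (A3), enclose $\Omega$ in the product of a bounded interval and a ball $Q\subset\mathbb R^d$. If $q<\infty$, integrating out the two time variables contributes a factor $O(\ell)$. Hence
$$\begin{aligned}
\|a(y,\lambda)-a(z,\lambda)\|^q_{L^q(X_\ell)}&\lesssim\ell^{-d}\int_V\iint_{\substack{x,\tilde x\in Q\\ |x-\tilde x|<3\ell}}|f(x,\lambda)-f(\tilde x,\lambda)|^q\,dx\,d\tilde x\,d\lambda\\
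&\lesssim\ell^{sq}\sup_{\lambda\in V}\iint_{Q\times Q}\frac{|f(x,\lambda)-f(\tilde x,\lambda)|^q}{|x-\tilde x|^{d+sq}}\,dx\,d\tilde x\ \lesssim\ \ell^{sq}.
\end{aligned}$$
If $q=\infty$, including the $C^1$ case $s=1$, then (A3) is immediate from the Hölder or Lipschitz bound.

So Theorem B applies whenever $1\le r<\min\{\frac D{D-1},\frac{pq}{p+q}\}$. This range is nonempty because $q>p'$, and it contains the range of [5]. The function $\beta_*(r)$ is positive and nonincreasing there. Theorem A therefore holds with any $r_0$ in the stated interval and with $\beta_0=\beta_*$. If strict monotonicity is wanted, take $\beta_*(r)/r$. ∎

### The exponent

It remains to check that $\beta_*(r)$ exceeds the particular exponent $\beta=\beta_0(r)>0$ obtained in [5]. We use only the definition of that exponent in [5, §3.8].

Write $2\tau,e,\zeta,\sigma\ge0$ for the optimal values of the parameters called $\epsilon,\varepsilon,\zeta,\sigma$ there. Put $\omega=\sigma(1-p/2)$ if $p<2$, and $\omega=0$ otherwise. The constraints that define $\beta$ include
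$$\begin{aligned}
&\text{(a)}\ \ \beta\le\alpha\tau-\tfrac\alpha2\zeta-\omega, &&\text{(b)}\ \ \beta\le2\zeta-2\tau-\omega,\\
&\text{(c)}\ \ \beta\le1-\tfrac{D+1}2e-\tau-\omega, &&\text{(d)}\ \ \beta\le\sigma\big(\tfrac pr-1\big)-\tfrac{D-1}{r'}e\quad(\text{only if }p<2),\\
&\text{(e)}\ \ \beta\le e\big(s-\tfrac{D-1}{r'}\big)-\tau, &&\text{(f)}\ \ \beta\le1-\tfrac D{r'}-(2D+k+1)\tau .
\end{aligned}$$

By (b), $\zeta>\tau$, so (a) gives $\beta+\omega<\alpha\tau/2$. If $p<2$, then (d) gives $\sigma\ge\beta/(p-1)$, and so $\beta+\omega\ge\beta p'/2$. For every $p>1$ we conclude that $\tau>\beta/\theta$.

By (c), $e\le1-\tau$. Hence (e) and (f) give
$$\beta+(1+s)\tau\le s,\qquad\beta+(1+k)\tau\le1-D/r' .$$
Substituting $\tau>\beta/\theta$ in both inequalities yields $\beta_0(r)<\beta_*(r)$. ∎

The two numerical examples in [5, Remark 3.3] have $D=2$, $\alpha=\frac12$, $k=1$, $p=2$ and $q=\infty$. They compare as follows.

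| $s$ | $r$ | $\beta_0$ in [5] | $\beta_*$ |
|---|---|---|---|
| $1$ | $9/5$ | $1/252$ | $1/81$ |
| $1/10$ | $15/14$ | $1/253$ | $1/54$ |

### A remark on $BV$ drifts

At $r=1$, the exponent $\beta_*$ does not depend on the dimension. Suppose, for example, that $\Omega$ is a ball and that $a(\cdot,\lambda)$ is bounded in $BV(\Omega)$ uniformly in $\lambda$. The translation estimate for $BV$ functions gives (A3) with $s=q=1$. For bounded $h$ and $k=1$, Theorem B then yields
$$\|u(\cdot+w)-u\|_{L^1(U)}\lesssim N\,|w|^{\alpha/(\alpha+4)} .$$
This is the case that arises for conservation laws with discontinuous flux [5, §4.1]. We do not claim that $\beta_*$ is optimal.
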